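\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathsf D}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathbf d}
\newcommand{\vt}{\vartheta}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Global stability of dust patches]{Global existence and stability of dust patches for the Einstein equations with positive cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

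\begin{abstract}
We study, without symmetry, the Einstein equations with positive cosmological constant for dust whose density jumps across a surface. Given a nonnegative piecewise H\"older function on the three-torus, with jumps of any size along any closed $C^{1,\gamma}$ surface that bounds a region, we construct a future complete solution with this asymptotic density. We prove that these solutions, and a family of Swiss-cheese cosmologies, are nonlinearly stable to the future, and that the interface remains $C^{1,\gamma}$. We also obtain the late-time stability of the matter region of the Einstein--Straus model, including the boundaries of its vacuoles. The earlier global results without symmetry require a continuous density.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Einstein--dust system
\begin{equation}\label{ED}
\left\{\begin{array}{l}
\operatorname{Ric}-\frac12\operatorname{Scal}\,g+3g=\rho\,u^\flat\otimes u^\flat,\\[2pt]
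\nabla_uu=0,\qquad \operatorname{div}(\rho u)=0,\qquad g(u,u)=-1.
\end{array}\right.
\end{equation}
The unknowns are a Lorentzian metric $g$ in four dimensions, the density $\rho$ and the four-velocity $u$. Units are chosen so that the cosmological constant is $3$. As usual, $u$ is continued geodesically through the vacuum regions. The system is the standard model for the universe at late times.

Three properties of \eqref{ED} matter here. First, mass is carried along the flow lines, so a jump of $\rho$ is never smoothed out. Second, a jump of $\rho$ is a jump of the curvature, which then fails to be in $H^{1/2}$ on a time slice. Third, the cosmological constant drives an exponential expansion, which competes with gravitational collapse.

For regular densities, local solvability is due to Choquet-Bruhat \cite{CB}. Friedrich \cite{F98} gave a Lagrangian formulation, and the two authors \cite{CBF} treated bodies whose density tends to zero at the boundary. Global stability in the presence of a positive cosmological constant was first proved in vacuum \cite{F86}; see \cite{Ri,RS,Ol} for scalar fields and fluids with pressure. For dust, Had\v zi\'c and Speck \cite{HS} proved the future stability of the Friedmann solutions on $\mathbb T^3$. Friedrich \cite{F17} then obtained an open set of solutions with a smooth conformal boundary, and described them by their asymptotic data. Beheshti, Normann and Valiente Kroon \cite{BNV} applied his equations to dust balls. In these works on dust the density lies in $H^s$ for some $s>3/2$, and so it is continuous.

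Several classical solutions of \eqref{ED} are not of this kind. The Oppenheimer--Snyder ball \cite{OS} has a sharp surface. So do the vacuoles of Einstein and Straus \cite{ES,BBC} and the Swiss-cheese universes built from them. The Einstein--Straus model is rigid within various classes of exact solutions, and its non-spherical perturbations have been studied at the linear level; we refer to the review \cite{MMV}. For the nonlinear Einstein equations with a discontinuous density, Kind and Ehlers \cite{KE} treated spherically symmetric fluid balls. Without symmetry, Andersson, Oliynyk and Schmidt \cite{AOS} treated elastic bodies, and Miao and Shahshahani \cite{MS} the hard phase fluid. These three results are local in time.

This leaves the question whether the results of \cite{HS,F17} survive a jump of the density, and in particular whether Swiss-cheese universes are nonlinearly stable. We answer it affirmatively. We know of no earlier global stability theorem, without symmetry, for the Einstein equations with a discontinuous density.

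\smallskip
Fix a closed oriented three-manifold $S$, a number $\gamma\in(0,\frac12]$, and an open set $\mathcal O\subset S$ with $C^{1,\gamma}$ boundary $\Sigma$, possibly disconnected or empty. Let $\X$ be the space of functions, or forms, on $S$ with finite norm
\[
\|f\|_\X=\|f\|_{C^\gamma(\mathcal O)}+\|f\|_{C^\gamma(S\setminus\overline{\mathcal O})}.
\]
Norms refer to a fixed smooth metric on $S$. On $I\times S$, with $I$ an interval, we write $\dd$ for the exterior derivative and $d$ for its part along $S$. A form is \emph{spatial} if it does not contain $dt$. We use a comoving orthonormal frame:
\[
g=-(\theta^0)^2+(\theta^1)^2+(\theta^2)^2+(\theta^3)^2,\qquad \theta^0=dt+\alpha,\qquad u=\p_t .
\]
The one-forms $\alpha$, $\theta=(\theta^1,\theta^2,\theta^3)$ and the $\mathfrak{so}(1,3)$-valued connection form $\omega$ are spatial. For $\omega$ this says that $u$ is geodesic and that the frame is parallel along $u$. We require that $\theta$ be a positively oriented coframe of $S$ and that the slices be spacelike, that is $|\alpha|_\theta<1$, both uniformly on compact time intervals. The dust may rotate.

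\begin{defi}
A \emph{patch solution} is a triple $(\theta^a,\omega,\rho)$ as above such that
\begin{equation}\label{Cartan}
\dd\theta^a+\omega^a{}_b\wedge\theta^b=0,\qquad \dd\omega+\omega\wedge\omega=\Omega,\qquad \p_t(\rho\,\theta^1\wedge\theta^2\wedge\theta^3)=0
\end{equation}
in distributions on the whole of $I\times S$, and the Einstein tensor of $\Omega$ satisfies \eqref{ED} almost everywhere. We require that $\theta^a,\omega,\rho,\Omega,\p_t\Omega$ be locally bounded in time with values in $\X$, and that $\Omega\in C^3(I;L^2)$.
\end{defi}

\emph{Initial data} are fields $(\alpha,\theta,\omega,\rho)$ on $S$ with $(\alpha,\theta,\omega,d\omega,\rho)\in\X$. They must satisfy the pull-back to $S$ of the first equation in \eqref{Cartan}, and the Hamiltonian and momentum constraints. The \emph{distance} between two data sets is measured by the $\X$ norm of these five fields. Data are \emph{compatible} if the first three time derivatives of the curvature, computed from the equations, lie in $L^2$. Their \emph{size} is the corresponding $L^2$ norm; see Definition \ref{defsol} for the exact formulation. Smooth data are compatible, and so are the data of any patch solution.

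We call a patch solution on $[t_0,\infty)\times S$ \emph{asymptotically de Sitter} if every future directed causal geodesic without future endpoint has infinite affine length, and if there are a coframe $\vt_\infty$ and a function $\varrho_\infty$ in $\X$ with
\begin{equation}\label{asym}
\begin{gathered}
\|e^{-t}\theta-\vt_\infty\|_\X+\|e^{3t}\rho-\varrho_\infty\|_\X\le Ce^{-2t},\\
\|R_{abcd}-(g_{ac}g_{bd}-g_{ad}g_{bc})\|_\X\le Ce^{-3t}.
\end{gathered}
\end{equation}
The components in the second line are taken in the orthonormal frame.

\begin{defi}\label{defstab}
A patch solution $(\mathring\theta^a,\mathring\omega,\mathring\rho)$ on $[t_0,\infty)\times S$ is \emph{future stable} if for every $M$ there are $\e_0,C>0$ with the following property. Compatible data of size at most $M$, at distance $\e\le\e_0$ from its own data, generate a unique patch solution on $[t_0,\infty)\times S$. This solution is asymptotically de Sitter, and
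\begin{equation}\label{close}
\sup_{t\ge t_0}\bigl(\|e^{-t}(\theta-\mathring\theta)\|_\X+\|e^{3t}(\rho-\mathring\rho)\|_\X\bigr)\le C\e^{1/6}.
\end{equation}
\end{defi}

Our first result shows that bodies and voids of every shape occur in stable global solutions.

\begin{thm}\label{thmA}
Let $S$ be a flat torus and $0\le\varrho_\infty\in\X$. For some $t_0$ there is an asymptotically de Sitter patch solution on $[t_0,\infty)\times S$ with this $\varrho_\infty$ and with $\vt_\infty^j=dx^j$. It is future stable.
\end{thm}

One may take, for example, $\varrho_\infty=\rho_1\mathbf 1_{\mathcal O}+\rho_2\mathbf 1_{S\setminus\mathcal O}$ with any constants $\rho_1,\rho_2\ge0$.

We next recall the Swiss-cheese solutions. Put $a(t)=\sinh^{2/3}(3t/2)$ and choose finitely many disjoint closed balls in a flat torus. Outside the balls take the Friedmann solution $g=-dt^2+a^2dx^2$, $\rho=3a^{-3}$. In a ball $\{r\le r_*\}$ take the Lema\^itre--Tolman--Bondi solution
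\begin{equation}\label{LTB}
g=-dt^2+(\p_rR)^2dr^2+R^2g_{\mathbb S^2},\qquad R=\ell(r)\,a(t+b(r)),\qquad \rho=\frac{3\ell^2\ell'}{R^2\p_rR}.
\end{equation}
Here $\ell$ and $b$ are continuous, piecewise smooth and nondecreasing, with $\inf(\ell'+b')>0$, $\ell(r_*)=r_*$ and $b(r_*)=0$, and $\ell/r$ and $b$ are constant near $r=0$. The radius and the profiles may vary from ball to ball. We let $\Sigma$ contain all the spheres across which smoothness fails. Where $\ell$ is constant, \eqref{LTB} is the Schwarzschild--de Sitter metric of mass $\ell^3/2$. The Einstein--Straus matching is the case where this happens on a shell $r_0\le r\le r_*$.

\begin{thm}\label{thmB}
{\rm(i)} Each of these Swiss-cheese solutions is future stable on $[t_0,\infty)\times S$, for every $t_0>-\min b$.

{\rm(ii)} Suppose that in each ball $\ell$ is constant and $b$ is smooth on a shell $r_0\le r\le r_*$, and let $t_0$ be large. Consider compatible data given only outside the cores $\{r\le r_0\}$, of size at most $M$, and bounded by $M$ in $C^4$ on the inner halves of the shells. If their distance $\e$ from the reference data is small enough, depending on $M$, they determine a patch solution on $[t_0,\infty)\times S_1$ which satisfies \eqref{asym} and \eqref{close} there. Here $S_1$ is a fixed neighborhood of the closure of the Friedmann region.
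\end{thm}

Part (ii) makes no assumption on the cores, which may contain stars or black holes. It makes no assertion about them either.

\begin{rmk}\label{rmkchart}
Since $\dd\theta^a$ and $\dd\omega$ are bounded, the tangential traces of $\theta^a$ and $\omega$ from the two sides of $I\times\Sigma$ agree. These are the usual junction conditions. The metric may jump in comoving coordinates, but this is an effect of the coordinates. By Lemma \ref{chart}, for every $p<\infty$ there are local charts in which $g\in W^{1,p}$ and the interface is a timelike $C^{1,\gamma}$ hypersurface. In these charts \eqref{Cartan} says that $\Omega$ is the distributional curvature of $g$ in the sense of \cite{GT}.
\end{rmk}

\begin{rmk}
(1) There are many admissible perturbations. In a region where the reference data are smooth and $\rho>0$, make any small smooth compactly supported change of the metric and second fundamental form of the slice, and define $\rho$ and $u$ by the constraints. The resulting data are compatible and need have no symmetry.

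(2) Theorem \ref{thmA} goes beyond \cite{HS,F17,BNV} even for $\Sigma=\emptyset$, since the density is only $C^\gamma$ with $\gamma$ arbitrarily small.

(3) Reducing global stability to a finite interval of conformal time, and solving backward from infinity, are ideas of Friedrich \cite{F86,F17}. The self-dual variables we use are those of Pleba\'nski and Ashtekar \cite{Pl,As}; see \cite{ILR} for their hyperbolicity in vacuum. Differentiating along the flow and recovering space derivatives by elliptic estimates is done for regular dust in \cite{HS}. For discontinuous densities in viscous fluids it is done by Hoff \cite{Ho} and by Liao and Zhang \cite{LZ}. The new point is a form of the conformal equations to which this last method applies, together with the propagation of their constraints for a discontinuous frame.
\end{rmk}

\section{Reformulation and outline of the proof}

\noindent\textbf{Notation.} Indices $j,k,l$ run from $1$ to $3$, and $a,b$ from $0$ to $3$. For triples of forms we set
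\[
\xi\cdot\zeta=\xi^j\wedge\zeta^j,\qquad(\xi\times\zeta)^j=\epsilon_{jkl}\,\xi^k\wedge\zeta^l.
\]
Thus $\xi\times\zeta=\zeta\times\xi$ for one-forms, while $\xi\times\zeta=-\zeta\times\xi$ if one factor is a two-form. We write $\omega^j{}_0=K^j$ and $\omega^j{}_k=-\epsilon_{jkl}\Gamma^l$, and introduce
\begin{equation}\label{resc}
\tau=-e^{-t},\qquad\vt=e^{-t}\theta,\qquad\kappa=e^t(K-\theta),\qquad\varrho=e^{3t}\rho .
\end{equation}
Future infinity is $\tau=0$, and $\p$ always means $\p_\tau$. We also put
\[
\vt^0=d\tau-\tau\alpha,\qquad\sigma=\tfrac12\vt\times\vt,\qquad v=\vt^1\wedge\vt^2\wedge\vt^3,\qquad\mu=\varrho v,
\]
so that $\vt^0=e^{-t}\theta^0$. The Hodge operator of $\vt$ is given by $*\vt^j=\sigma^j$.

The curvature will be represented by a triple $V$ of complex spatial one-forms. Define
\begin{equation}\label{defB}
\begin{gathered}
\M V=*V+\ii\tau\alpha\wedge V,\qquad B=\M V+\tfrac12\varrho\sigma,\\
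\hat A=\Gamma-\ii\tau\kappa,\qquad\D\xi=d\xi+\hat A\times\xi+\alpha\wedge\xi .
\end{gathered}
\end{equation}
The evolution system for $w=(\alpha,\mu,\vt,\kappa,\Gamma)$ and $V$ is
\begin{gather}
\p\alpha=0,\quad\p\mu=0,\quad\p\vt=-\tau\kappa,\quad\p\kappa=\Re V,\quad\p\Gamma=\tau\Im V,\label{ode}\\
\p B+\ii\,\D V=0.\label{max}
\end{gather}
Its constraints are the vanishing of
\begin{equation}\label{con}
\begin{aligned}
C_1&=d\alpha+\kappa\cdot\vt,\\
C_2&=d\vt+\Gamma\times\vt-\alpha\wedge(\vt+\tau^2\kappa),\\
C_3&=d\kappa+\Gamma\times\kappa+\alpha\wedge\kappa+\Im B,\\
C_4&=d\Gamma+\tfrac12\Gamma\times\Gamma-\tfrac12\tau^2\kappa\times\kappa-\vt\times\kappa-\tau\Re B,\\
C_5&=\D B,\qquad C_6=V\cdot\vt,\qquad C_7=\vt\times V+*V+\tfrac12\varrho\sigma .
\end{aligned}
\end{equation}
Nothing here is singular at $\tau=0$.

Since $\p\vt$ does not involve $V$, we can use \eqref{ode} to write \eqref{max} in either of the forms
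\begin{equation}\label{forms}
\p(\M V)+\ii\,dV=N(\tau,w,V),\qquad\M\p V+\ii\,dV=H(\tau,w,V).
\end{equation}
The functions $N$ and $H$ are smooth, affine in $V$, and contain no derivatives. The form $\bar V\cdot\M V$ is Hermitian and is at least $(1-|\tau\alpha|_\vt)|V|_\vt^2\,v$. The essential feature of \eqref{forms} is that the only space derivative is $d$, which has no coefficient. We can therefore differentiate in time without differentiating the density or the frame across $\Sigma$. Moreover, $d^2=0$ turns \eqref{forms} into a div--curl system at each time, and this converts $L^2$ bounds on time derivatives into bounds in $\X$.

\begin{defi}\label{defsol}
The pair $(w,V)$ is \emph{$Q$-bounded} at time $\tau$ if
\[
|\tau|+\|w\|_\X+\|V\|_\X\le Q,\qquad v\ge Q^{-1}\mathrm{vol}_S,\qquad|\tau\alpha|_\vt\le1-Q^{-1}.
\]
A \emph{solution} on a compact interval $I$ is a pair satisfying \eqref{ode}--\eqref{max} which is $Q$-bounded on $I$ for some $Q$, with $V\in C^3(I;L^2)$ and with $\p V$ bounded in $\X$. On other intervals we require this locally.

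Let $(w_0,V_0)$ be $Q$-bounded at $\tau_0$. Equations \eqref{ode}, \eqref{forms} and their time derivatives determine successively the values $V_k$ of $\p^kV$ at $\tau_0$, provided that $dV_{k-1}\in L^2$. The data are \emph{compatible} if $dV_0,dV_1,dV_2\in L^2$. Their \emph{size} is $\sum_{k=0}^3\|V_k\|_{L^2}$.
\end{defi}

Section \ref{secred} relates this system to \eqref{ED}.

\begin{prop}\label{red}
For $\tau<0$, the substitution \eqref{resc} gives a bijection between patch solutions and solutions of \eqref{ode}--\eqref{max} with $C_1=\dots=C_7=0$. It also gives a bijection between initial data for \eqref{ED} and pairs $(w_0,V_0)$, $Q$-bounded for some $Q$, with $C_1=\dots=C_7=0$. The second bijection is locally bi-Lipschitz for the $\X$ distances. Both statements are local in space.
\end{prop}

Compatibility and size of data for \eqref{ED} are understood through this bijection. Theorems \ref{thmA} and \ref{thmB} are consequences of the following general statement.

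\begin{thm}\label{thmG}
Let $(\mathring w,\mathring V)$ be a solution on $I=[\tau_1,0]$, where $\tau_1<0$, and let $\tau_0\in I$. For every $M$ there are $\e_0,C>0$ such that compatible data at $\tau_0$ of size at most $M$, with
\[
\e=\|(w_0,V_0)-(\mathring w,\mathring V)(\tau_0)\|_\X\le\e_0,
\]
generate a unique solution on $I$, and
\begin{equation}\label{stab}
\sup_I\|(w,V)-(\mathring w,\mathring V)\|_\X\le C\e^{1/6}.
\end{equation}
Any solution on $I$ which satisfies the constraints at one time defines an asymptotically de Sitter patch solution. Consequently every such patch solution is future stable.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $m$ be the mean of $\varrho_\infty$, and solve $\Delta\phi=\frac12(m-\varrho_\infty)$ in $H^2(S)$. At $\tau=0$ prescribe
\[
\alpha=0,\quad\kappa=\Gamma=0,\quad\vt^j=dx^j,\quad\varrho=\varrho_\infty,\quad V_0^j=d\phi_{x^j}-\tfrac m6\,dx^j .
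\]
As $V_0$ is real, $C_1,\dots,C_4$ vanish. The matrix of $V_0$ is symmetric with trace $-\varrho_\infty/2$, so $C_6=C_7=0$ by \eqref{C67} below. Finally $C_5^j=dB^j=(\Delta\phi+\frac12\varrho_\infty)_{x^j}\,v=0$. Since also $dV_0=0$, Lemma \ref{ell} gives $V_0\in\X$.

By \eqref{ode}, the quantities $\p\vt,\p^2\vt,\hat A,\p\hat A$ vanish at $\tau=0$. Hence \eqref{max} and its first time derivative give $V_1=V_2=0$, and the data are compatible. Proposition \ref{loc} below provides a solution on some interval $[\tau_1,0]$. Theorem \ref{thmG} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(i) In a ball centered at the origin put $X=R(t,r)x/r$, and continue it by $a(t)x$ outside. This map is Lipschitz in $x$. Take $\theta=dX$, $K=d\p_tX$, $\alpha=0$ and $\Gamma=0$; these forms are globally defined. Then $\dd\theta=dt\wedge K$ and $\dd K=dt\wedge d\p_t^2X$ have no singular part, and $K\cdot\theta=0$ because $X$ is radial. Thus \eqref{Cartan} holds across $\Sigma$, and the classical solution \eqref{LTB} is a patch solution. We have
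\[
e^{-t}R=\ell e^{b}\Bigl(\frac{1+e^{-3b}\tau^3}2\Bigr)^{2/3}.
\]
Hence $\vt$, $\kappa=-\tau^{-1}\p\vt$ and $V=\p\kappa$ are smooth up to $\tau=0$ with values in $\X$. The coframe does not degenerate there, because $(\ell e^b)'$ and $\ell/r$ are bounded below. Theorem \ref{thmG} applies.

(ii) Let $h=(r_*-r_0)/4$ and $\tau_0=-e^{-t_0}$. Join the given $(w_0,V_0)$ to the reference data by a cutoff that varies inside $r_0<r<r_0+h$. There the fields are bounded in $C^3$. We obtain compatible data on $S$, of bounded size and $C\e$-close to the reference data, which satisfy the constraints for $r>r_0+h$. Theorem \ref{thmG} gives a solution on $[\tau_0,0]$ satisfying \eqref{stab}.

On the shell, $|dr|_{\mathring\vt}=e^t/\p_rR\le c/2$ for all large $t$, with a fixed $c$. Take $t_0$ so large that $c|\tau_0|<h$, and set
\[
\psi=\min\bigl\{1,\ h^{-1}\bigl(r-r_0-2h-c(\tau-\tau_0)\bigr)_+\bigr\}
\]
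in each ball, and $\psi=1$ outside. For small $\e$ we have $|dr-c\tau\alpha|_\vt\le c$ on the shell, which is condition \eqref{weight} below. By Proposition \ref{prop}, on $\{\psi>0\}$ the constraints hold and the solution does not depend on the cutoff. This set contains $[\tau_0,0]\times S_1$, where $S_1$ is the complement of the balls $\{r\le r_0+3h\}$. There Proposition \ref{red} gives a patch solution. The bounds \eqref{asym} and \eqref{close} follow as in the proof of Theorem \ref{thmG}.
\end{proof}

We now list the steps that lead to Theorem \ref{thmG}. Write
\[
\E_m[V](\tau)=\sum_{k=0}^m\|\p^kV(\tau)\|_{L^2}.
\]
The next two propositions are proved in Section \ref{secex}, from the linear estimates of Section \ref{seclin}. They do not use the constraints.

\begin{prop}\label{loc}
For all $Q$ and $M$ there are $T,L>0$ with the following properties.

{\rm(i)} Compatible $Q/2$-bounded data at $\tau_0$, of size at most $M$, generate a $Q$-bounded solution on $[\tau_0-T,\tau_0+T]$.

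{\rm(ii)} A $Q$-bounded solution whose data have size at most $M$ at one time satisfies $\E_3[V]+\|\p V\|_\X\le L$ on its whole interval.
\end{prop}

\begin{prop}\label{dif}
Consider two $Q$-bounded solutions on an interval of length at least $T_0>0$. Suppose that at one time their data have size at most $M$ and differ by $\e\le1$ in $\X$. Then at all times they differ by at most $C(Q,M,T_0)\e^{1/6}$ in $\X$. In particular, solutions are unique.
\end{prop}

The constraints obey a homogeneous symmetric hyperbolic system, in which the discontinuous frame does multiply space derivatives. To justify its energy identity we use the following charts, constructed in the appendix.

\begin{lem}\label{chart}
Let $\vt^0,\dots,\vt^3$ be one-forms near a point of $\mathbb R^4$, of class $C^\gamma$ up to each side of a $C^{1,\gamma}$ hypersurface through that point. Assume that their determinant has a positive lower bound and that $\dd\vt^a\in L^\infty$. For every $p\in[4/(1-\gamma),\infty)$ there is a bi-Lipschitz chart near the point in which $\vt^a\in W^{1,p}$ and the hypersurface is $C^{1,\gamma}$.
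\end{lem}

With this lemma we prove the following in Section \ref{seccon}.

\begin{prop}\label{prop}
Let $(w,V)$ be a solution on $I=[\tau_0,\tau_2]$. Let $\psi\ge0$ be a Lipschitz function on $I\times S$ such that $\psi(\tau_0,\cdot)$ has its support in an open set $\mathcal U\subset S$, and
\begin{equation}\label{weight}
\dd\psi=\psi_a\vt^a,\qquad\psi_0\le-(\psi_1^2+\psi_2^2+\psi_3^2)^{1/2}\quad\text{a.e.}
\end{equation}
If the constraints hold on $\{\tau_0\}\times\mathcal U$, they hold on $\{\psi>0\}$. Any solution with the same data on $\mathcal U$ coincides with $(w,V)$ on $\{\psi>0\}$. For $\psi\equiv1$ the same holds backward in time.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmG}]
Choose $Q$ so that $(\mathring w,\mathring V)$ is $Q/4$-bounded, and increase $M$ so that it bounds the size of the reference data. Let $I'\subset I$ be the largest interval containing $\tau_0$ on which a $Q$-bounded solution exists. For small $\e_0$, Proposition \ref{loc}(i) bounds the length of $I'$ from below. Proposition \ref{dif} then gives \eqref{stab} on $I'$. After decreasing $\e_0$, the solution is therefore $Q/2$-bounded on $I'$. By Proposition \ref{loc}(ii) its data have size at most $L$ at every time. So it can be continued, as a $Q$-bounded solution, by a fixed time from every point of $I'$. Hence $I'=I$.

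Now let a solution on $I$ satisfy the constraints at one time. By Propositions \ref{prop} and \ref{red} it defines a patch solution. The first line of \eqref{asym} follows from $\p\vt=-\tau\kappa$ and $\p\mu=0$. For the second, \eqref{curv} below shows that the curvature differs from that of de Sitter space by $\tau$ times a form with $\X$-bounded components in the basis $\vt^a\wedge\vt^b=\tau^2\theta^a\wedge\theta^b$. Also, \eqref{stab} implies \eqref{close}.

Finally, let $c$ be a future directed causal geodesic. This means a Lipschitz curve for which $p^a=\theta^a(\dot c)$ solves $\dot p^a=-\omega^a{}_b(\dot c)p^b$. The equation also makes sense on the interface, since the curve is tangent to it at almost every parameter spent there. We have $K^j=(\delta_{jk}+O(e^{-2t}))\theta^k$, so
\[
\dot p^0=-K^j(\dot c)p^j\le Ce^{-2t}(p^0)^2.
\]
Moreover $\dot t=p^0-\alpha(\dot c)$ is comparable to $p^0$. Hence $d\log p^0/dt\le Ce^{-2t}$, and $\dot t$ is bounded. If $t$ stays bounded along $c$, then $c$ has a future endpoint. Otherwise its affine length is infinite.
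\end{proof}

\section{The rescaled Einstein--dust system}\label{secred}

We will use two standard facts about bounded forms with bounded exterior derivative. They obey the Leibniz rule, and on them the exterior derivative commutes with bi-Lipschitz changes of variables. In particular both Bianchi identities hold for patch solutions and for initial data.

\subsection{The algebraic form of the curvature}
For $\xi\in\mathbb C^3$ let
\[
\lambda(\xi)(z^0,z)=(\Im\xi\cdot z,\ \Re\xi\times z+z^0\Im\xi).
\]
The map $\lambda$ is an isomorphism of real Lie algebras from $(\mathbb C^3,\times)$ to $\mathfrak{so}(1,3)$. Thus $\omega=\lambda(A)$ and $\Omega=\lambda(F)$, where
\[
A=\Gamma+\ii K=\hat A+\ii\theta,\qquad F=\dd A+\tfrac12A\times A.
\]
Write $\underline\vt=(\vt^0,\vt)$ and $\underline\theta=(\theta^0,\theta)$. For a triple $\F$ of complex forms set
\[
Z(\F,\underline\vt)=\lambda(\F)\wedge\underline\vt+\ii\,\lambda(-\ii\F)\wedge\underline\vt
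=\bigl(-\ii\F\cdot\vt,\ \F\times\vt-\ii\F\wedge\vt^0\bigr).
\]
Let $\eta^0=v$ and $\eta^j=\vt^0\wedge\sigma^j$. Write $V^j=\Psi_{jk}\vt^k$, and define
\begin{equation}\label{defY}
\begin{aligned}
y^0&=\ii(\tr\Psi+\tfrac12\varrho),&Y^0&=y^0\eta^0+y^k\eta^k,\\
y^j&=-\epsilon_{jkl}\Psi_{kl},&Y^j&=y^j\eta^0+y^0\eta^j-\ii\epsilon_{jkl}\eta^ky^l .
\end{aligned}
\end{equation}
From now on $\F$ denotes the triple
\begin{equation}\label{defF}
\F=\ii\vt^0\wedge V-*V-\tfrac12\varrho\sigma=\ii\,d\tau\wedge V-B .
\end{equation}

\begin{lem}\label{alg}
We have $Z(\F,\underline\vt)=(\ii\mu,0)+Y$, and
\begin{equation}\label{C67}
C_6=y^j\sigma^j,\qquad C_7^j=-\ii y^0\sigma^j-\epsilon_{jkl}\sigma^ky^l .
\end{equation}
A triple $\F'$ of two-forms satisfies $Z(\F',\underline\vt)=(\ii\mu,0)$ if and only if it has the form \eqref{defF} with $y=0$. Finally, $Y=P^by\,\eta^b$ for constant Hermitian matrices $P^b$ with $P^0=\mathrm{Id}$ and $(\xi_jP^j)^2=|\xi|^2\,\mathrm{Id}$ for $\xi\in\mathbb R^3$.
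\end{lem}

\begin{proof}
Let $\Phi$ be a complex $3\times3$ matrix. The relations $\vt^j\wedge\vt^k=\epsilon_{jkl}\sigma^l$ and $\sigma^j\wedge\vt^k=\delta_{jk}v$ give
\begin{gather*}
V\cdot\vt=y^j\sigma^j,\qquad(\vt\times V)^j=(\tr\Psi)\sigma^j-\Psi_{kj}\sigma^k,\\
(\Phi\sigma)\cdot\vt=(\tr\Phi)v,\qquad((\Phi\sigma)\times\vt)^j=\epsilon_{jkl}\Phi_{kl}v .
\end{gather*}
Since $*V=\Psi\sigma$, we obtain \eqref{C67}. Every $\F'$ can be written uniquely as $\F+\Phi\sigma$ for some $V$ and $\Phi$. The same formulas give
\begin{align*}
Z^0(\F',\underline\vt)&=\ii\mu+Y^0-\ii(\tr\Phi)\eta^0,\\
Z^j(\F',\underline\vt)&=Y^j+\epsilon_{jkl}\Phi_{kl}\eta^0-\ii\Phi_{jk}\eta^k .
\end{align*}
Suppose that this equals $(\ii\mu,0)$. The $\eta^k$ components of $Z^0$ give $y^k=0$. Those of $Z^j$ then give $\ii\Phi=y^0\,\mathrm{Id}$, and the $\eta^0$ component of $Z^0$ gives $y^0=3y^0$. So $y$ and $\Phi$ vanish. For the last assertion, $\xi_jP^j$ maps $(y^0,\vec y)$ to $(\xi\cdot\vec y,\ y^0\xi-\ii\xi\times\vec y)$.
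\end{proof}

For a torsion-free connection, $\Re Z(F,\underline\theta)=\Omega\wedge\underline\theta$ vanishes by the first Bianchi identity. Up to sign, $\lambda(-\ii F)$ is the dual of $\Omega$ in its frame indices. Hence $\Im Z(F,\underline\theta)$ is Cartan's Einstein three-form $-G^a{}_b\eta_\theta^b$, where $\eta_\theta$ is built from $\underline\theta$ as $\eta$ is from $\underline\vt$. The de Sitter curvature $\theta^a\wedge\theta_b$ equals $\lambda(F_{\rm dS})$, with
\[
F_{\rm dS}=\ii\theta^0\wedge\theta-\tfrac12\theta\times\theta,\qquad Z(F_{\rm dS},\underline\theta)=3\ii\eta_\theta .
\]
The Einstein equation in \eqref{ED} is therefore equivalent to
\begin{equation}\label{EZ}
Z(F-F_{\rm dS},\underline\theta)=(\ii\mu,0).
\end{equation}
The pull-back of \eqref{EZ} to a slice expresses the Hamiltonian and momentum constraints.

\subsection{Some differential identities}
Let
\[
\Theta=\dd\underline\vt+\lambda(\hat A)\wedge\underline\vt-\alpha\wedge\underline\vt .
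\]
Separating the terms that contain $d\tau$, we find
\begin{equation}\label{tors}
\Theta^0=-\tau(d\tau\wedge\p\alpha+C_1),\qquad\Theta^j=d\tau\wedge(\p\vt^j+\tau\kappa^j)+C_2^j .
\end{equation}
For $\tau<0$ the torsion $\dd\underline\theta+\omega\wedge\underline\theta$ equals $e^t\Theta$. If it vanishes, we may insert $A=\hat A+\ii\theta$ and $\dd\theta=-\Gamma\times\theta+\theta^0\wedge K$ in the definition of $F$. This gives
\[
F-F_{\rm dS}=\dd\hat A+\tfrac12\hat A\times\hat A+\ii\vt^0\wedge\kappa-\vt\times\kappa .
\]
Hence, for any $V$,
\begin{equation}\label{curv}
F-F_{\rm dS}=-\tau\F+d\tau\wedge\bigl(\p\Gamma-\ii\tau\p\kappa+\ii\tau V\bigr)+C_4-\ii\tau C_3 .
\end{equation}

\begin{lem}\label{ids}
Assume \eqref{ode}, and let $\mathcal R=\p B+\ii\D V$. Then, in distributions,
\begin{equation}\label{dC}
\begin{aligned}
\p C_1&=\Re C_6,&\p C_2&=\tau(\Im C_7-C_3),\\
\p C_3&=\Im\mathcal R,\qquad&\p C_4&=-\Re C_7-\tau\Re\mathcal R .
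\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Write $V=V'+\ii V''$, $B=B'+\ii B''$ and $d_\Gamma=d+\Gamma\times$. Then
\begin{gather*}
B'=*V'-\tau\alpha\wedge V''+\tfrac12\varrho\sigma,\qquad B''=*V''+\tau\alpha\wedge V',\\
\Re\mathcal R=\p B'-d_\Gamma V''-\alpha\wedge V''+\tau\kappa\times V',\\
\Im\mathcal R=\p B''+d_\Gamma V'+\alpha\wedge V'+\tau\kappa\times V'' .
\end{gather*}
Differentiating \eqref{con} and using $\kappa\cdot\kappa=0$, we get
\begin{align*}
\p C_1&=V'\cdot\vt,\\
\p C_2&=-\tau(d_\Gamma\kappa+\alpha\wedge\kappa)+\tau\vt\times V''-\tau^2\alpha\wedge V',\\
\p C_3&=d_\Gamma V'+\alpha\wedge V'+\tau\kappa\times V''+\p B'',\\
\p C_4&=\tau d_\Gamma V''-\tau^2\kappa\times V'-\vt\times V'-B'-\tau\p B' .
\end{align*}
Comparison of the two groups of formulas gives \eqref{dC}.
\end{proof}

\subsection{Proof of Proposition \ref{red}}
We begin with data at a time $\tau<0$. By \eqref{tors}, the first structure equation on the slice is $C_1=C_2=0$. The equation $C_4-\ii\tau C_3=0$ determines $B$, and hence $V$, as a smooth pointwise function of $(w,d\Gamma,d\kappa)$. Conversely, it determines $d\Gamma$ and $d\kappa$ from $(w,V)$, while $C_2=0$ determines $d\vt$ from $w$. This gives the assertion on distances.

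With this choice of $V$, \eqref{curv} reads $F-F_{\rm dS}=\tau B$ on the slice. Since $-\tau\underline\theta=\underline\vt$, Lemma \ref{alg} shows that the pull-back of \eqref{EZ} is the vanishing of the pull-back of $Y$. That pull-back is $(\mathrm{Id}-\tau\alpha_jP^j)y\,v$, where $\alpha=\alpha_j\vt^j$. The matrix is invertible, so the condition is $y=0$, that is $C_6=C_7=0$.

The remaining constraint follows from these. Both $F$ and $F_{\rm dS}$ are annihilated by $d+A\times$ on the slice, the latter because the torsion vanishes. Thus $dB+\hat A\times B+\ii\theta\times B=0$. When $y=0$ we have $\vt\times*V=0$, and so
\[
\vt\times B=-\ii\tau\alpha\wedge(\vt\times V)=\ii\tau\alpha\wedge B.
\]
Hence $\ii\theta\times B=\alpha\wedge B$, and $C_5=0$.

Now consider a patch solution. By \eqref{Cartan} and \eqref{tors}, the first three equations of \eqref{ode} hold and $C_1=C_2=0$. By \eqref{EZ} and Lemma \ref{alg}, $F-F_{\rm dS}=-\tau\F$ for a unique $V$, and $y=0$. Then \eqref{curv} gives the last two equations of \eqref{ode} and $C_3=C_4=0$. Lemma \ref{ids} gives $\mathcal R=0$, which is \eqref{max}, and $C_5=0$ as above. Conversely, if \eqref{ode} and the constraints hold, then \eqref{tors}, \eqref{curv} and Lemma \ref{alg} give \eqref{Cartan} and \eqref{EZ}. The two regularity classes correspond under $F=F_{\rm dS}-\tau\F$, because by \eqref{ode} the coframe has two more time derivatives than $V$. \qed

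\section{Linear estimates with discontinuous coefficients}\label{seclin}

In this section $\M$ is any bounded field of complex linear maps from one-forms to two-forms such that $\bar V\wedge\M V$ is Hermitian and uniformly positive.

\subsection{Energy estimates for time derivatives}

\begin{lem}\label{lin}
Let $I$ be a compact interval containing $\tau_0$. Assume that $\p\M$ is bounded, $H\in L^\infty(I;L^2)$ and $V_0\in L^2$. Then
\begin{equation}\label{lineq}
\M\p V+\ii\,dV=H,\qquad V(\tau_0)=V_0
\end{equation}
has a unique solution in $C(I;L^2)$, and
\begin{equation}\label{energy}
\frac d{d\tau}\int_S\bar V\wedge\M V=\int_S\bigl(2\Re(\bar V\wedge H)+\bar V\wedge(\p\M)V\bigr).
\end{equation}
Suppose also that $\p^k\M$ is bounded and $\p^kH\in L^\infty(I;L^2)$ for $k\le3$, and that the formal derivatives $V_1,V_2,V_3$ at $\tau_0$ lie in $L^2$. Then $V\in C^3(I;L^2)$ and $\p^kV(\tau_0)=V_k$.
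\end{lem}

\begin{proof}
Here $\M\p V$ means $\p(\M V)-(\p\M)V$. Extend $\M$ and $H$ to a larger interval. Identify two-forms with one-forms by the fixed smooth metric. Then $d$ is self-adjoint on $L^2$, with domain $\{dV\in L^2\}$. Replacing it by its spectral truncations gives ordinary differential equations whose solutions satisfy \eqref{energy}. A weak limit solves \eqref{lineq} in $L^\infty(L^2)$.

Mollify any such solution in time only. By Friedrichs' commutator lemma, the mollified functions solve the equation with right-hand sides that converge to $H$ in $L^2_{\rm loc}(L^2)$. They take values in the domain of $d$, so they and their differences satisfy the energy identity. This gives continuity in $L^2$, \eqref{energy} and uniqueness.

For the last assertion, seek $V$ in the form
\[
V=V_0+(\tau-\tau_0)V_1+\tfrac12(\tau-\tau_0)^2V_2+\tfrac12\int_{\tau_0}^\tau(\tau-s)^2W(s)\,ds .
\]
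The equation differentiated three times is an equation of type \eqref{lineq} for $W$, with additional terms that are bounded Volterra or multiplication operators on $W$. By \eqref{energy} and Picard iteration it has a solution $W\in C(I;L^2)$ with $W(\tau_0)=V_3$. Then $\M\p V+\ii\,dV-H$ has vanishing third derivative. It vanishes at $\tau_0$ together with its first two derivatives, so it is zero.
\end{proof}

\subsection{A div--curl estimate}
We use the following known estimates for transmission problems. Suppose that $\M\in\X$ and that $\varphi\in H^1(S;\mathbb C)$ solves $d(\M d\varphi+G)=0$. In coordinates this is a strongly elliptic real system in divergence form. Then
\begin{equation}\label{known}
\|d\varphi\|_{L^6}\le C(\|\varphi\|_{H^1}+\|G\|_{L^6}),\qquad\|d\varphi\|_\X\le C(\|\varphi\|_{H^1}+\|G\|_\X)
\end{equation}
whenever the right-hand sides are finite. The constant depends only on $S,\Sigma,\gamma$, $\|\M\|_\X$ and the lower bound of $\M$. Indeed, after $\Sigma$ is flattened locally, the coefficients are measurable in one variable and uniformly continuous in the others. The first estimate is then the localized $W^{1,p}$ estimate of Dong and Kim \cite{DKi}. The second is the piecewise Schauder estimate of \cite[Corollary 2 and Remark 3(ii)]{D12}; see also \cite[Theorem 1.2]{D21} and the earlier work \cite{LN}.

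\begin{lem}\label{ell}
If $\M\in\X$, $V\in L^2$ and $d(\M V+G)=0$, then, with constants of the same kind,
\begin{align}
\|V\|_{L^6}&\le C\bigl(\|V\|_{L^2}+\|dV\|_{L^2}+\|G\|_{L^6}\bigr),\label{e6}\\
\|V\|_\X&\le C\bigl(\|V\|_{L^2}+\|dV\|_{L^6}+\|G\|_\X\bigr).\label{eX}
\end{align}
\end{lem}

\begin{proof}
The Hodge decomposition for the smooth metric gives $V=d\varphi+W$ with $W$ coclosed and, for $q=2,6$,
\[
\|\varphi\|_{H^1}\le C\|V\|_{L^2},\qquad\|W\|_{W^{1,q}}\le C(\|V\|_{L^2}+\|dV\|_{L^q}).
\]
Apply \eqref{known} with $G+\M W$ in place of $G$, and use $H^1\subset L^6$ and $W^{1,6}\subset C^{1/2}\subset\X$.
\end{proof}

\section{Existence and stability for the rescaled system}\label{secex}

\subsection{Propagation of the piecewise H\"older regularity}
The following lemma serves both for the iteration and for the a priori bound.

\begin{lem}\label{apr}
Let $U\in C^3(I;L^2)$, with $\p U$ bounded in $\X$. Let $w$ solve \eqref{ode} with $U$ in place of $V$, and assume that $(w,U)$ is $Q$-bounded on $I$. Let $V\in C^3(I;L^2)$ solve $\M\p V+\ii\,dV=H(\tau,w,U)$, with $\M$ given by \eqref{defB}. Then, with $C=C(Q)$,
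\begin{align}
\E_2[V](\tau)&\le C\E_2[V](\tau_0)+C\Bigl|\int_{\tau_0}^\tau(1+\E_2[U])\Bigr|,\label{a1}\\
\|\p V\|_{L^6}&\le C(1+\E_2[V]+\E_2[U]),\label{a2}\\
\E_3[V](\tau)&\le C\E_3[V](\tau_0)+C\Bigl|\int_{\tau_0}^\tau\bigl(1+\E_3[U]+\|\p U\|_{L^6}^2+\|\p V\|_{L^6}^2\bigr)\Bigr|,\label{a3}\\
\|\p V\|_\X&\le C(1+\E_3[V]+\E_2[U]+\|\p U\|_{L^6}).\label{a4}
\end{align}
\end{lem}

\begin{proof}
The space $\X$ is an algebra, stable under smooth functions, so $\|\M\|_\X+\|H\|_\X\le C$. By \eqref{ode}, $\p w$ and $\p^2\vt=-\kappa-\tau\Re U$ are bounded. As $\M$ depends only on $\tau,\alpha,\vt$, the chain rule gives the pointwise bounds
\begin{equation}\label{ptw}
\begin{gathered}
|\p\M|+|\p^2\M|\le C,\qquad|\p^3\M|+|\p H|\le C(1+|\p U|),\\
|\p^2H|\le C(1+|\p U|+|\p^2U|),\\
|\p^3H|\le C(1+|\p U|^2+|\p^2U|+|\p^3U|).
\end{gathered}
\end{equation}
For $k\le3$ we have
\begin{equation}\label{kth}
\M\p^{k+1}V+\ii\,d\p^kV=H_k:=\p^kH-\sum_{j=1}^k\binom kj(\p^j\M)\,\p^{k+1-j}V .
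\end{equation}
Now \eqref{energy}, \eqref{ptw} and Gronwall's inequality give \eqref{a1}.

Equation \eqref{kth} has two consequences at a fixed time:
\begin{equation}\label{dc}
d(\M\p^kV-H_{k-1})=0,\qquad d\p^kV=\ii(\M\p^{k+1}V-H_k),\qquad k=1,2.
\end{equation}
For $k=1$, \eqref{e6} gives \eqref{a2}. The only terms in the bound for $H_3$ that are not linear are $|\p U|^2$ and $|\p U||\p V|$. Their $L^2$ norms are controlled by the squares of the $L^6$ norms, so \eqref{energy} gives \eqref{a3}. For $k=2$, \eqref{e6} and \eqref{a2} bound $\|\p^2V\|_{L^6}$ by the right-hand side of \eqref{a4}. By \eqref{dc} with $k=1$, the same bound holds for $\|d\p V\|_{L^6}$. Then \eqref{eX} with $G=-H$ gives \eqref{a4}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loc}]
For (ii), take $U=V$ and use \eqref{a1}--\eqref{a4} in this order, with Gronwall's inequality in \eqref{a1} and \eqref{a3}.

We turn to (i). The proofs of \eqref{a2} and \eqref{a4} use only \eqref{kth} for $k\le2$ at one time. They therefore apply to the formal derivatives $V_k$, and give $\|V_1\|_\X\le C(Q,M)$. Set $V^{(0)}=V_0+(\tau-\tau_0)V_1$. Given $V^{(n)}$, let $w^{(n)}$ solve \eqref{ode} with $V^{(n)}$ in place of $V$ and with initial value $w_0$. Let $V^{(n+1)}$ solve \eqref{lineq} with
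\[
\M^{(n)}=\M(\tau,w^{(n)}),\qquad H^{(n)}=H(\tau,w^{(n)},V^{(n)}).
\]
The first two formal derivatives of $V^{(n+1)}$ at $\tau_0$ depend on $V^{(n)}$ only through its value and its first derivative there. By induction they are $V_1$ and $V_2$. Since $dV_2\in L^2$, the third lies in $L^2$, with norm at most $C(Q,M)$. So Lemma \ref{lin} applies as long as $(w^{(n)},V^{(n)})$ is $Q$-bounded and $\p V^{(n)}$ is bounded.

We claim that, for suitable $L_1,L_2,L_3$ and $|\tau-\tau_0|\le T$,
\begin{equation}\label{ind}
\E_3[V^{(n)}]\le L_1,\qquad\|\p V^{(n)}\|_{L^6}\le L_2,\qquad\|\p V^{(n)}\|_\X\le L_3 .
\end{equation}
Choose $L_1$ larger by one than the initial terms in \eqref{a1} and \eqref{a3}. Then choose $L_2$ from \eqref{a2} and $L_3$ from \eqref{a4}, all three large enough for $n=0$. Closed balls of $\X$ are convex and closed in $L^2$, so \eqref{ind} implies $\|V^{(n)}-V_0\|_\X\le L_3T$. For small $T$ the pair $(w^{(n)},V^{(n)})$ is thus $Q$-bounded, and the integral terms in \eqref{a1} and \eqref{a3} are at most one. Using \eqref{a1}--\eqref{a4} in order, we recover \eqref{ind} for $n+1$.

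The difference $V^{(n+1)}-V^{(n)}$ solves \eqref{lineq} with coefficient $\M^{(n)}$, zero data, and right-hand side
\[
H^{(n)}-H^{(n-1)}-(\M^{(n)}-\M^{(n-1)})\p V^{(n)} .
\]
Since $\p V^{(n)}$ is bounded, \eqref{energy} and \eqref{ode} give
\[
\|V^{(n+1)}-V^{(n)}\|_{L^\infty(L^2)}\le C(Q,M)\,T\,\|V^{(n)}-V^{(n-1)}\|_{L^\infty(L^2)}.
\]
After decreasing $T$, the sequence converges in $C(L^2)$, and in $C^2(L^2)$ by interpolation. The limit solves \eqref{ode}--\eqref{max} and inherits the bounds \eqref{ind}. By \eqref{ptw} and Lemma \ref{lin} it belongs to $C^3(L^2)$.
\end{proof}

\subsection{Proof of Proposition \ref{dif}}
Denote the solutions by $(w,V)$ and $(\mathring w,\mathring V)$, and differences by $\delta$. Both satisfy the bound of Proposition \ref{loc}(ii). We have
\begin{equation}\label{diffeq}
\M\p\delta V+\ii\,d\delta V=\delta H-(\delta\M)\p\mathring V .
\end{equation}
The right-hand side and $\p\delta w$ are bounded pointwise by $C(|\delta w|+|\delta V|)$. Hence \eqref{energy} gives $\|\delta w\|_{L^2}+\|\delta V\|_{L^2}\le C\e$. As $\p^2\delta V$ is bounded in $L^2$, interpolation in time gives $\|\p\delta V\|_{L^2}\le C\e^{1/2}$. By \eqref{diffeq}, $d\delta V$ is $O(\e^{1/2})$ in $L^2$ and $O(1)$ in $L^\infty$. So $\|d\delta V\|_{L^6}\le C\e^{1/6}$.

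Integrating the first form of \eqref{forms} in time, we find $d(\M\delta V+G)=0$, where
\[
G=(\delta\M)\mathring V-\delta(\M V)(\tau_0)-\int_{\tau_0}^\tau\delta N .
\]
By \eqref{ode},
\[
\|\delta w\|_\X+\|G\|_\X\le C\e+C\Bigl|\int_{\tau_0}^\tau\|\delta V\|_\X\Bigr| .
\]
Now \eqref{eX} gives $\|\delta V\|_\X\le C\e^{1/6}+C|\int_{\tau_0}^\tau\|\delta V\|_\X|$. Gronwall's inequality completes the proof. \qed

\section{Propagation of the constraints}\label{seccon}

We prove Proposition \ref{prop}. Assume that the constraints hold on $\{\tau_0\}\times\mathcal U$. Then $d\alpha,d\vt,d\kappa,d\Gamma$ and $dB$ are initially bounded on $\mathcal U$. By \eqref{forms}, $dV$ is bounded on $I\times S$. Applying $d$ to \eqref{ode}, and then to \eqref{max}, we see that all these exterior derivatives stay bounded on $I\times\mathcal U$. So the Leibniz rule is available there, and the $C_m$ are bounded.

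\subsection{The subsidiary system}
Equations \eqref{dC} hold with $\mathcal R=0$. For $C_5$ we have $\p C_5=-\ii\D\D V+\p\hat A\times B$ and $\p\hat A=-\ii(\kappa+\tau V)$. Therefore
\[
\ii\,\p C_5=(d\hat A+\tfrac12\hat A\times\hat A)\times V+d\alpha\wedge V+(\kappa+\tau V)\times B .
\]
By \eqref{con} and \eqref{defB},
\begin{gather*}
d\hat A+\tfrac12\hat A\times\hat A=C_4-\ii\tau C_3+\vt\times\kappa+\ii\tau\alpha\wedge\kappa+\tau B,\qquad d\alpha=C_1-\kappa\cdot\vt,\\
\kappa\times B=\kappa\times C_7-\kappa\times(\vt\times V)-\ii\tau\alpha\wedge(\kappa\times V).
\end{gather*}
The terms containing $\ii\tau\alpha$ cancel, and so do $\tau B\times V$ and $\tau V\times B$. Expanding the double products gives
\[
(\vt\times\kappa)\times V-(\kappa\cdot\vt)\wedge V-\kappa\times(\vt\times V)=\kappa\wedge(V\cdot\vt).
\]
We conclude that
\begin{equation}\label{dC5}
\ii\,\p C_5=(C_4-\ii\tau C_3)\times V+C_1\wedge V+\kappa\wedge C_6+\kappa\times C_7 .
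\end{equation}
Let $\mathcal C=(C_1,\dots,C_5)$. By \eqref{dC}, \eqref{dC5} and \eqref{C67},
\begin{equation}\label{sub1}
|\p\mathcal C|\le C(|\mathcal C|+|y|).
\end{equation}

Next, \eqref{max} and \eqref{defF} give $\dd\F+\hat A\times\F+\alpha\wedge\F=-C_5$. The same linear equation holds for $-\ii\F$, with right-hand side $\ii C_5$. Since $\lambda$ is a Lie algebra homomorphism, the Leibniz rule yields
\[
\bigl(\dd+\lambda(\hat A)\wedge\bigr)Z(\F,\underline\vt)=-Z(C_5,\underline\vt)+Z(\F,\Theta).
\]
The terms in $\alpha$ coming from $\F$ and from $\underline\vt$ have canceled. Now $\dd\mu=0$, and $\lambda(\hat A)\wedge(\mu,0)=0$ because it is a spatial four-form. By Lemma \ref{alg} and \eqref{tors},
\begin{equation}\label{sub2}
|\dd(P^by\,\eta^b)|=|\dd Y|\le C(|\mathcal C|+|y|).
\end{equation}

\subsection{Proof of Proposition \ref{prop}}
Consider the real three-form $J=\langle y,P^by\rangle\eta^b$. We claim that
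\begin{equation}\label{ren}
\dd J=2\Re\langle y,\dd Y\rangle-\langle y,P^by\rangle\,\dd\eta^b .
\end{equation}
This identity is local and invariant under bi-Lipschitz maps. So we may check it in a chart given by Lemma \ref{chart}, where $\eta^b\in W^{1,p}$. There it holds for the mollifications $y_\nu$ of $y$, because the $P^b$ are constant and Hermitian. As $y$ is bounded, the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} states that
\[
\dd(y_\nu\eta^b)-\bigl(\dd(y\,\eta^b)\bigr)_\nu\longrightarrow0\quad\text{in }L^1_{\rm loc}.
\]
Passing to the limit gives \eqref{ren}. With \eqref{sub2}, it follows that $|\dd J|\le C(|\mathcal C|^2+|y|^2)$.

The pull-back of $J$ to a slice is $\langle y,(\mathrm{Id}-\tau\alpha_jP^j)y\rangle v$, which is comparable to $|y|^2v$. By \eqref{weight} and Lemma \ref{alg},
\[
\dd\psi\wedge J=\langle y,(\psi_0-\psi_jP^j)y\rangle\,d\tau\wedge v\le0,\qquad\p\psi=\psi_0\le0 .
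\]
Stokes' theorem and \eqref{sub1} show that
\[
E(\tau)=\int_{\{\tau\}\times S}\psi\,\bigl(J+|\mathcal C|^2\,\mathrm{vol}_S\bigr)
\]
satisfies $E(\tau)\le C\int_{\tau_0}^\tau E$. Hence $E=0$, and all the constraints hold on $\{\psi>0\}$.

For the uniqueness assertion use \eqref{diffeq}, and put $\Pi=\ii\,\overline{\delta V}\cdot\delta V$. Then
\[
\overline{\delta V}\cdot\M\delta V=|\delta V|_\vt^2\,v-\tau\alpha\wedge\Pi,\qquad 2\Re\bigl(\overline{\delta V}\cdot\ii\,d\delta V\bigr)=-d\Pi .
\]
Inserting the weight $\psi$ in the energy identity therefore adds the term
\[
\int_S\bigl(\psi_0|\delta V|_\vt^2\,v-\psi_j\vt^j\wedge\Pi\bigr).
\]
It is nonpositive by \eqref{weight}, since $|\Pi|_\vt\le|\delta V|^2_\vt$. Gronwall's inequality for $\int\psi(|\delta V|^2+|\delta w|^2)$ gives the claim. If $\psi\equiv1$, the terms containing $\dd\psi$ vanish and both arguments also run backward in time. \qed

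\appendix
\section{Proof of Lemma \ref{chart}}

The chart consists of harmonic coordinates, as in \cite{DeK}, for the Riemannian metric $\sum_a(\vt^a)^2$. We first reduce to a coframe close to a constant one.

Flatten the hypersurface by a $C^{1,\gamma}$ diffeomorphism, and let the given point be $0$. Let $L_\pm$ be the linear maps of $\mathbb R^4$ defined by the one-sided limits of $(\vt^a)$ at $0$. They agree on the hyperplane because $\dd\vt^a$ is bounded, and their determinants have the same sign. The map $x'=L_\pm x$ on the two half-spaces is therefore bi-Lipschitz. In the coordinates $x'$, which we rename $x$, the forms $\vt^a-dx^a$ tend to zero at the origin. Given $\e>0$, we dilate, cut off $\vt^a-dx^a$, and extend periodically. We may then assume that on a fixed flat torus $\mathbb T^4$
\begin{equation}\label{small}
|\vt^a-dx^a|+|\dd\vt^a|\le\e .
\end{equation}

Mollification preserves \eqref{small}, so suppose first that $\vt^a$ is smooth. Let $z^a=x^a+\varphi^a$ be harmonic for $\sum(\vt^a)^2$, with $\varphi^a$ periodic and of mean zero. The energy estimate gives $\|\dd\varphi\|_{L^2}\le C\e$. Write $\dd z^a=f^a_b\vt^b$, so that $\|f-\mathrm{Id}\|_{L^2}\le C\e$. The form $\dd z^a$ is closed and coclosed. If $\star$ is the Hodge operator of this metric, this means that
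\[
\dd f^a_b\wedge\vt^b=-f^a_b\,\dd\vt^b,\qquad\dd f^a_b\wedge\star\vt^b=-f^a_b\,\dd{\star\vt^b}.
\]
Up to sign, $\star\vt^b$ is the product of the other three forms, so $|\dd{\star\vt^b}|\le C\e$. By \eqref{small}, the Euclidean curl and divergence of each row of $f$ are thus bounded by $C\e(|\nabla f|+|f|)$. The Calder\'on--Zygmund and Poincar\'e inequalities give
\[
\|\nabla f\|_{L^p}\le C_p\e\,(\|\nabla f\|_{L^p}+1).
\]
For small $\e$ we obtain $\|f-\mathrm{Id}\|_{W^{1,p}}\le C_p\e$. Since $p>4$, also $\|\dd\varphi\|_{L^\infty}\le C_p\e$.

These bounds, and the relation $\dd z^a=f^a_b\vt^b$, persist along a subsequence when the mollification is removed. For small $\e$ the map $z$ is bi-Lipschitz and $f$ is invertible. The space $W^{1,p}$ is invariant under bi-Lipschitz maps, so in the chart $z$ the coframe $f^{-1}\dd z$ belongs to $W^{1,p}$. Finally, $f\in C^{1-4/p}\subset C^\gamma$. Hence in the original coordinates $z$ is $C^{1,\gamma}$ up to each side of the hypersurface, with invertible differential. The image of the hypersurface is therefore $C^{1,\gamma}$. \qed

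\end{document}
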